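# Ultra-chaos in every nearly integrable Arnold–Beltrami–Childress flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The steady Arnold–Beltrami–Childress (ABC) flow is integrable when one of its three coefficients vanishes. Qin & Liao reported numerically that, otherwise, many fluid particles are ultra-chaotic: even their statistics are unstable to tiny disturbances. This paper proves that there is an absolute constant $c_0>0$ such that every ABC flow with $0<\min(|A|,|B|,|C|)\le c_0\max(|A|,|B|,|C|)$ has positive topological entropy and uncountably many ultra-chaotic particles. An arbitrarily small displacement of such a particle can send it to infinity in any prescribed direction within a sector. No ratio of the coefficients is excluded. The result therefore covers three situations in which the classical Melnikov argument fails: flows near a shear flow, the ratio at which the Melnikov function vanishes identically, and flows near the cellular flow, including those with stagnation points.

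**Keywords:** ABC flow, Lagrangian chaos, stability of statistics

## 1. Introduction

The ABC flow
$$
\mathbf u=(A\sin z+C\cos y)\,\mathbf e_x+(B\sin x+A\cos z)\,\mathbf e_y+(C\sin y+B\cos x)\,\mathbf e_z \tag{1.1}
$$
is a spatially periodic steady solution of the Euler equations (Arnold 1965). It is integrable when $ABC=0$. The computations of Hénon (1966) and the study of Dombre *et al.* (1986) suggest that it is chaotic whenever $ABC\ne0$.

Liao & Qin (2022) call a chaotic motion *ultra-chaos* if its statistics, and not only its trajectory, are unstable to tiny disturbances. Qin & Liao (2023) observed such motion in (1.1). For $A=1$ and $B=0.7$ they found it at every positive value of $C$ tested, down to $10^{-4}$. Their evidence comes from finite-time simulations with fixed disturbances.

The closest rigorous results use Melnikov's method (Gautero 1985; Ziglin 1987; Zhao *et al.* 1993; Huang, Zhao & Dai 1998). For fixed $0<B<A$, the first-order calculation gives chaos when $C$ is below a threshold that depends on $B/A$. It gives no uniform threshold as $B/A$ approaches $0$ or $1$, and it is inconclusive at one intermediate ratio.

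Other results exclude first integrals of various classes (Ziglin 1996, 2003; Maciejewski & Przybylska 2002; Llibre & Valls 2012), which does not by itself imply chaos. McMillen *et al.* (2016) constructed ballistic trajectories near the cellular flow. Near the shear flow, Szumiński & Llibre (2026) constructed periodic trajectories and observed a chaotic layer numerically.

In this paper we prove chaos, and instability of statistics, in a full neighbourhood of the integrable ABC flows. Table 1 lists the four ranges that must be treated. The second is classical. To our knowledge, chaos in the other three, and hence the uniform theorem, has not been proved before.

| Range of $B/A$ | Difficulty | Method |
|---|---|---|
| near $0$ | exponentially small Melnikov function | complex time, §2.4 |
| intermediate, away from $B_*$ | none | first order, §2.2 |
| near $B_*\approx0.30$ | Melnikov function vanishes at $B_*$ | exact second order, §2.3 |
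| near or equal to $1$ | stagnation points may replace the periodic trajectory | slow drift and jumps, §3 |

*Table 1. The nearly integrable ABC flows, with $A\ge B\ge C>0$.*

## 2. Ultra-chaos in the ABC flows

Let $\mathbf r(t)\in\mathbb R^3$ be the trajectory starting from $\mathbf r_0$. The statistic we use is the mean velocity
$$\langle\mathbf u\rangle_T(\mathbf r_0)=\frac{\mathbf r(T)-\mathbf r_0}{T}.$$
We call the particle *ultra-chaotic* if its maximum Lyapunov exponent, defined as an upper limit, is positive, and if there is $\gamma>0$ such that every neighbourhood of $\mathbf r_0$ contains a point $\mathbf r_0'$ with
$$\limsup_{T\to\infty}\big|\langle\mathbf u\rangle_T(\mathbf r_0')-\langle\mathbf u\rangle_T(\mathbf r_0)\big|\ge\gamma .$$
The distributions of position of the two particles in the periodic cell then differ by at least $\gamma/\max|\mathbf u|$ in the total variation norm, at arbitrarily large times.

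**Theorem.** *There is an absolute constant $c_0>0$ such that, if*
$$0<\min(|A|,|B|,|C|)\le c_0\max(|A|,|B|,|C|),$$
*then the following hold.*

1. *The flow (1.1) on the three-torus has positive topological entropy.*
2. *There are uncountably many ultra-chaotic particles.*
3. *There is a planar sector of positive opening with the following property. For each of these particles and each direction in the sector, an arbitrarily small disturbance of the starting point produces a trajectory that escapes in that direction, with mean speed bounded away from zero. Other arbitrarily small disturbances produce trajectories whose mean velocity has no limit.*

Translations by $\pi$ change the signs of the coefficients. Cyclic permutations of the coordinates and the map $(x,y,z)\mapsto(\frac\pi2-x,\frac\pi2-z,\frac\pi2-y)$ permute their absolute values. After rescaling time we may therefore assume $A=1\ge B\ge C>0$. With $\xi=x+\pi/2$, a particle obeys
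$$
\dot\xi=\sin z+C\cos y,\qquad \dot z=B\sin\xi+C\sin y,\qquad \dot y=H:=\cos z-B\cos\xi, \tag{2.1}
$$
and so
$$\dot H=C(B\sin\xi\cos y-\sin z\sin y)=C(\dot z\cos y-\dot\xi\sin y).\tag{2.2}$$
The system is invariant under the reversal $(\xi,y,z,t)\mapsto(2\pi-\xi,-y,z,-t)$. We write $\omega=1-B$ and $\lambda=\sqrt B$, and denote the flow on $\mathbb R^3$ by $\Phi^t$. The letter $K$ denotes positive constants.

### 2.1. Relationship between ultra-chaos and stretching of material lines

We use stretching along paths, an idea developed by Kennedy & Yorke (2001) and Papini & Zanolin (2004). Let $\mathcal A$ be a family of continuous paths in a bounded subset of $\mathbb R^3$, at least one of which is smooth.

Say that $\mathcal A$ is *stretched with displacement* $\mathbf k\in\mathbb Z^3$ if there is $T_1$ with the following property. Every path $\mathbf r(\theta)$ in $\mathcal A$ has a subpath, and a continuous time $t(\theta)\in[0,T_1]$, such that $\Phi^{t(\theta)}\mathbf r(\theta)-2\pi\mathbf k$ again belongs to $\mathcal A$.

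**Lemma 1.** *If $\mathcal A$ is stretched with two linearly independent displacements $\mathbf k_0,\mathbf k_1$, the conclusions of the theorem hold, with the sector spanned by $\mathbf k_0$ and $\mathbf k_1$.*

*Proof.* Call $n_0$ successive steps with displacement $\mathbf k_i$ a block of type $i$. Start from a smooth path parametrized by $[0,1]$. Each finite binary word determines a closed parameter interval whose trajectories perform the corresponding blocks. Extending the word gives nested intervals. Each trajectory stays within a distance $K$, independent of $n_0$, of the corresponding polygonal line.

Take linear forms with $\ell_i(\mathbf k_j)=\delta_{ij}$, and two words that first differ at block $n$. Let $i$ be the type of the $n$th block of the trajectory that finishes it first. At that moment its $\ell_i$-coordinate exceeds that of the other trajectory by at least $2\pi n_0-K$. For large $n_0$, the two are therefore more than $2$ apart at some time before $nn_0T_1$.

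It follows that the $2^n$ intervals of level $n$ are disjoint. Choose one starting point in each. A fixed fraction of these points lie in a common ball of diameter less than $1$, and their trajectories separate pairwise to distance $1$ on the torus. Hence the entropy is at least $\ln2/(n_0T_1)$.

At most $2^n/n^2$ intervals of level $n$ are longer than $n^22^{-n}$. By the Borel–Cantelli lemma, for almost every infinite word the intervals eventually have length at most $n^22^{-n}$. They shrink to a starting point $\mathbf r_0$, and a disturbance of $\mathbf r_0$ of size $Kn^22^{-n}$ grows to size $1$ within time $Kn$.

Suppose that $\|D\Phi^t(\mathbf r_0)\|=e^{o(t)}$. The determinant is one, so the inverse is also $e^{o(t)}$. By variation of constants, these disturbances would stay exponentially small up to time $Kn$, a contradiction. Thus the Lyapunov exponent is positive.

Finally, every neighbourhood of $\mathbf r_0$ contains the whole subpath belonging to some finite word, and that word can be continued arbitrarily. A continuation in which type $1$ has frequency $q$ escapes in the direction $(1-q)\mathbf k_0+q\mathbf k_1$, with mean speed bounded below. The choices $q=0$ and $q=1$ prove the instability of the statistics. Oscillating frequencies give mean velocities with no limit. ∎

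### 2.2. Relationship between ultra-chaos and splitting of separatrices

Let $B<1$. For $C=0$, the line $\xi=z=0$ is a hyperbolic periodic trajectory on the level $H=\omega$. Put $\tanh\kappa=\lambda$. Substitution in (2.1) shows that its upper separatrix is
$$
\xi_0=\alpha+\beta,\quad z_0=\alpha-\beta,\qquad \alpha=2\arctan e^{\lambda s+\kappa},\quad\beta=2\arctan e^{\lambda s-\kappa}, \tag{2.3}
$$
where $s$ is time. Thus $\alpha'=\lambda\operatorname{sech}(\lambda s+\kappa)$ and $\beta'=\lambda\operatorname{sech}(\lambda s-\kappa)$.

For small $C$ the periodic trajectory persists; call it $\Gamma$. Its upper unstable branch crosses the plane $\xi=\pi$ transversally along a closed curve $H=h(y)$. By the reversal, the stable branch of the translate of $\Gamma$ at $\xi\approx2\pi$ crosses this plane along $H=h(-y)$. The splitting is the odd function
$$d(y)=h(y)-h(-y).$$
All this is analytic in $(B,C)$ for $B$ in a compact subset of $(0,1)$ and $C$ small. For small $B$ it will be justified uniformly in §2.4.

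**Lemma 2.** *If $d\not\equiv0$, the hypothesis of Lemma 1 holds.*

*Proof.* On the plane $\xi=\pi$ put $\zeta=h(-y)-H$. A particle starting with $|y|\le\pi$ and small $\zeta>0$ passes the translate of $\Gamma$ and follows its upper unstable branch to $\xi=3\pi$. As $\zeta\to0^+$, its arrival value of $y$ tends uniformly to $+\infty$, and its arrival value of $\zeta$ is $-d(y)+o(1)$.

Fix a small $\zeta_0<\frac12\max d$. Let $\mathcal A$ consist of the paths in $\{\xi=\pi,\ |y|\le\pi,\ 0\le\zeta\le\zeta_0\}$ joining $\zeta=0$ to $\zeta=\zeta_0$.

For every sufficiently large integer $m$, each such path has a subpath whose arrival values of $y$ sweep exactly $[2\pi m-\pi,2\pi m+\pi]$. On it the initial $\zeta$ is uniformly small. Since $d$ is odd, the arrival value of $\zeta$ takes values both below $0$ and above $\zeta_0$. A further subpath therefore arrives as a translate of a member of $\mathcal A$. The travel time is bounded because $\dot y$ is bounded below.

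This gives the independent displacements $(1,m,0)$ and $(1,m+1,0)$. ∎

On $\Gamma$ we have $H=\omega+O(C^2)$. Integrating (2.2) along (2.3), we find that above $\xi=\xi_0(s)$ the values of $H$ on the unstable and stable branches differ by $CM(y-\omega s)+O(C^2)$, where
$$
M(y)=\int_{-\infty}^{\infty}\!\big[z_0'\cos(y+\omega t)-\xi_0'\sin(y+\omega t)\big]dt
=-2\pi\operatorname{sech}\frac{\pi\omega}{2\lambda}\,(\cos\vartheta-\sin\vartheta)\sin y \tag{2.4}
$$
and
$$\vartheta=\frac{\omega\kappa}{\lambda}=1-2\sum_{k\ge1}\frac{B^k}{4k^2-1}.$$
As $B$ increases from $0$ to $1$, $\vartheta$ decreases strictly from $1$ to $0$. Hence $M\equiv0$ at exactly one value $B_*\approx0.30$, where $\vartheta=\pi/4$. On any compact subset of $(0,1)\setminus\{B_*\}$, we obtain $d\not\equiv0$ for all sufficiently small $C>0$.

### 2.3. Ultra-chaos at the zero of the Melnikov function

**Proposition 3.** *For $B$ near $B_*$ and $C>0$ small, $d\not\equiv0$.*

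*Proof.* The first-order term (2.4) has no second harmonic for any $B$. By continuity in $B$, it suffices to show that the coefficient of $C^2e^{2iy}$ in $d$ is non-zero at $B=B_*$.

*The second-order integral.* Use coordinates $(s,H)$, where $s$ is the time along the unperturbed planar flow, measured from $\xi=\pi$. They satisfy $\xi_sz_H-\xi_Hz_s=-1$. Put
$$G=z\cos y-\xi\sin y=ge^{iy}+\text{c.c.},\qquad g=\tfrac12(1+i)(\alpha+i\beta),$$
where now $\alpha=(\xi+z)/2$ and $\beta=(\xi-z)/2$. Then (2.1) becomes
$$\dot s=1-CG_H,\qquad\dot H=CG_s,\qquad\dot y=H .$$
An invariant graph $H=\omega+Ch_1+C^2h_2+\cdots$ satisfies
$$
(\partial_s+\omega\partial_y)h_1=G_s,\qquad(\partial_s+\omega\partial_y)h_2=\partial_s(G_Hh_1)-\tfrac12\partial_y(h_1^2), \tag{2.5}
$$
with the derivatives of $G$ evaluated at $H=\omega$.

Let $a=\kappa/\lambda$ and $E(t)=\lambda\operatorname{sech}(\lambda t)\,e^{i\omega t}$. Since $\omega a=\pi/4$, we have $g_se^{i\omega s}=[E(s+a)-E(s-a)]/\sqrt2$. Both branches therefore have the same first-order term
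$$h_1=fe^{iy}+\text{c.c.},\qquad fe^{i\omega s}=\frac{U(s)}{\sqrt2},\qquad U(s)=\int_{-a}^aE(s+t)\,dt .$$

Next, differentiate the planar flow with respect to $H$, writing $\alpha_H=S_+\alpha'$ and $\beta_H=S_-\beta'$. We have $\partial_\beta\dot\alpha=-H/2$, $\partial_\alpha\dot\beta=H/2$, $H_\alpha=-2\dot\beta$ and $H_\beta=2\dot\alpha$. The variational equations then give
$$S_--S_+=\frac1{2\alpha'\beta'},\qquad S_\pm'=-\frac{\omega}{4\lambda^2}\cosh^2(\lambda s\pm\kappa).$$
The choice of section gives $S_+(0)=-S_-(0)$. Using $\sinh2\kappa=2\lambda/\omega$, we obtain
$$
S_\pm(s)=S(s\pm a)\mp b,\qquad S(t)=-\frac{\omega}{8\lambda^3}(\lambda t+\sinh\lambda t\cosh\lambda t),\qquad b=\frac{\cosh2\kappa-\vartheta}{8\lambda^2}.
$$
In particular, $g_He^{i\omega s}=[S_+E(s+a)-S_-E(s-a)]/\sqrt2$.

We also need the behaviour of $h_2$ at infinity. Near $\Gamma$ the unstable branch is a graph $H=\omega+C\hat h_1(\xi,y)+C^2\hat h_2(\xi,y)+\cdots$, analytic up to $\xi=0$, with $\hat h_1(0,y)=0$. Therefore
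$$h_2=\hat h_2+(\partial_\xi\hat h_1)\,\xi_Hh_1 .$$
As $s\to-\infty$, $\xi_H$ grows like $e^{-\lambda s}$ and $h_1$ decays like $e^{\lambda s}$. So $h_2$ and $G_Hh_1$ converge exponentially to functions of $y$ alone. The same holds on the stable branch as $s\to+\infty$.

We may thus integrate the second harmonic of (2.5) against $e^{2i\omega s}$ in the Abel sense, inserting $e^{-\nu|s|}$ and letting $\nu\to0^+$. No terms at infinity remain, because $\omega\neq0$. After one integration by parts, the required coefficient is $-iN$, where
$$
N=\int_{-\infty}^\infty(2\omega g_Hf+f^2)e^{2i\omega s}ds=\int_{-\infty}^\infty\Big\{\omega\big[S_+E(s+a)-S_-E(s-a)\big]U+\tfrac12U^2\Big\}ds. \tag{2.6}
$$

*Its sign.* We have
$$E(t)E(t+\Delta)=\frac{2\lambda^2e^{i\omega(2t+\Delta)}}{\cosh\lambda(2t+\Delta)+\cosh\lambda\Delta}.\tag{2.7}$$
A standard Fourier integral gives the even function
$$J(\Delta):=\int E(t)E(t+\Delta)\,dt=\frac{2\pi\lambda\sin\omega\Delta}{\sinh(\lambda\Delta)\sinh(\pi\omega/\lambda)} .$$
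In (2.6), the term $\frac12U^2$ contributes $\int_0^{2a}(2a-\Delta)J\,d\Delta$. The terms containing $b$ contribute $-2\omega b\int_0^{2a}J\,d\Delta$. The terms containing $S$ contribute
$$\omega\int_0^{2a}d\Delta\int[S(t+\Delta)-S(t)]\,E(t)E(t+\Delta)\,dt .$$
Here
$$S(t+\Delta)-S(t)=-\frac{\omega}{8\lambda^3}\big[\lambda\Delta+\cosh\lambda(2t+\Delta)\,\sinh\lambda\Delta\big].$$
The Abel integral of a pure oscillating exponential is zero. By (2.7), the factor $\cosh\lambda(2t+\Delta)$ may therefore be replaced by $-\cosh\lambda\Delta$. Altogether,
$$
N=\int_0^{2a}J(\Delta)Q(\Delta)\,d\Delta,\qquad
Q=\frac{\omega^2}{8\lambda^3}(\sinh\lambda\Delta\cosh\lambda\Delta-\lambda\Delta)-2\omega b+2a-\Delta .
$$
Direct substitution gives
$$Q(2a)=0,\qquad Q'(\Delta)=\frac{\sinh^2\lambda\Delta}{\sinh^22\kappa}-1<0\quad(0\le\Delta<2a).$$
Hence $Q>0$ on $[0,2a)$. Also $J>0$ there, since $\omega\Delta<2\vartheta=\pi/2$. Thus $N>0$. ∎

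### 2.4. Ultra-chaos near the shear flow

As $B\to0$, the function (2.4) is exponentially small, so the real estimate $d=CM+O(C^2)$ gives no uniform information. We instead compare the branches near the complex singularities of the separatrix. This idea comes from the theory of rapidly forced pendulums (Holmes, Marsden & Scheurle 1988; Delshams & Seara 1992). In this subsection $K$ is absolute.

**Lemma 4.** *There are $\rho,B_1,c_1>0$ with the following property. For $0<B\le B_1$ and $|C|<c_1$, the trajectory $\Gamma$ and the curve $h$ of §2.2 exist. For every real $y$, the value $\mathcal H(s,y)$ of $H$ on the unstable branch above $\xi=\xi_0(s)$ extends holomorphically in $(s,C)$ to*
$$\operatorname{Re}s<1,\qquad|\operatorname{Im}s|<\frac{\pi}{2\lambda}-\rho,\qquad|C|<c_1,$$
*and $|\mathcal H|\le2$ there.*

*Proof.* Fix $s_*$ in this domain and a real $y_*$. Let $s$ run along the horizontal half-line from $-\infty$ to $s_*$, and put $y=y_*+\omega(s-s_*)$, which is real. With $p=\dot\xi$, system (2.1) becomes
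$$
\xi'=\frac{\omega p}{H},\qquad p'=\frac{\omega B}{H}\,(\cos z\sin\xi+C\cos\xi\sin y),\qquad\cos z=\sqrt{1-(p-C\cos y)^2}. \tag{2.8}
$$

Let $\varphi=\lambda\operatorname{sech}\lambda s$, $w=|\varphi|$, $W=w+\lambda$ and $V=\varphi''/\varphi=B-2\varphi^2$. For $s=t+i\sigma$, the quantity $1/w$ is comparable to
$$R=\frac{\sinh\lambda|t|+\cos\lambda\sigma}{\lambda}\ge\frac{2\rho}{\pi}.$$
So $W\le K/\rho+\lambda$ is as small as we wish. Moreover $dR/d|t|\ge(1+\lambda R)/2$, and $R$ changes by a bounded factor on $0\le t\le1$. Consequently
$$
\int_{-\infty}^twW^2\,dt'\le KwW,\qquad\int_t^1\frac Ww\,dt'\le\frac Kw,\qquad|\varphi'|\le wW, \tag{2.9}
$$
with the right-hand sides evaluated at $t$.

From (2.3),
$$p_0:=\xi_0'=\frac{2\sqrt\omega\,\varphi}{\omega+\varphi^2},\qquad B\cos\xi_0=B-\frac{2\varphi^2}{\omega+\varphi^2}=V+O(W^4),$$
and hence $B\sin\xi_0=O(W^2)$. Write $\xi=\xi_0+v$ and $p=p_0+q$. Then (2.8) takes the form
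$$v'=q+N_1,\qquad q'=Vv+N_2 .$$
On the ball $\|(v,q)\|:=\sup(|v|+|q|/W)\le r\le1$, both $\cos z$ and $H$ equal $1+O(W^2+|C|^2)$. Therefore
$$|N_1|\le\nu W,\qquad|N_2|\le\nu W^2,\qquad\nu=K\big(r^2+\sup W^2+|C|\big).$$

For given $N_1,N_2$, the quantity $m=\varphi q-\varphi'v$ satisfies
$$m'=\varphi N_2-\varphi'N_1,\qquad(v/\varphi)'=(m+\varphi N_1)/\varphi^2 .$$
Integrate these with $m(-\infty)=0$ and $v(s_*)=0$. By (2.9) we obtain successively $|m|\le K\nu wW$, $|v|\le K\nu$ and $|q|\le K\nu W$.

Choose $r$ small, then $\rho$ large and $B_1,c_1$ small. The resulting holomorphic operator maps the ball of radius $r$ into the ball of radius $r/8$. By Cauchy's estimate it is a contraction on the ball of radius $r/2$. Its fixed point is holomorphic in $(s_*,C)$ and vanishes for $C=0$. We define $\mathcal H(s_*,y_*)$ as its value of $H$ at $s_*$.

It remains to identify the real solutions. Apply the same bounds on $N_1,N_2$ with $\xi_0=p_0=0$, $V=B$ and $W=\lambda$. They show that in $|\xi|+|p|/\lambda\le r/2$ the system is a small Lipschitz perturbation of $\xi'=p$, $p'=B\xi$, uniformly after scaling $s$ and $p$ by $\lambda$. By the stable manifold theorem, this region contains a unique periodic trajectory $\Gamma$, which is hyperbolic. Every trajectory that stays in the region in the past lies on the unstable manifold of $\Gamma$.

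For real $s_*$ and $C$, the solutions constructed above do stay there in the distant past. At $s_*=0$ they have $\xi=\pi$ and $p>0$. They therefore form the required transversal closed curve. ∎

**Proposition 5.** *After decreasing $B_1$, there is $c_2>0$ such that $d\not\equiv0$ whenever $0<B\le B_1$ and $0<C\le c_2$.*

*Proof.* If $d\equiv0$, the two branches coincide. By the reversal, $\mathcal H(s,y)=\mathcal H(-s,-y)$ for small real $s$. This identity extends to the rectangle $|\operatorname{Re}s|<1$, $|\operatorname{Im}s|<\pi/(2\lambda)-\rho$.

On the other hand, Lemma 4 and Cauchy's estimate in $C$ give, on that rectangle,
$$\big|\mathcal H(s,y)-\mathcal H(-s,-y)-CM(y-\omega s)\big|\le KC^2 .$$
Here the first-order coefficient is identified for real $s$ by (2.4), and for complex $s$ by analytic continuation.

Take $y=0$ and $s=i(\pi/(2\lambda)-2\rho)$. As $B\to0$,
$$|M(-\omega s)|\to2\pi e^{-2\rho}\,|\cos1-\sin1|>0 .$$
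This contradicts the identity when $B$ and $C>0$ are below absolute thresholds. ∎

## 3. Relationship between ultra-chaos and the cellular flow

It remains to treat $B$ near $1$. The flow has stagnation points when $B^2+C^2\ge1$, and $\Gamma$ is then no longer available. We combine slow drift along the saddle lines with fast jumps between them. The jumps follow the channels of a cellular flow with a weak mean current (Soward & Childress 1990). Alternating drift and jumps is a familiar device of singular perturbation theory (e.g. Haller & Wiggins 1995).

Put $\varepsilon=\omega+C$. In this section $K$ is independent of $B$ and $C$, and $o(1)$ refers to $\varepsilon\to0$, uniformly in $\omega\ge0$ and $C>0$.

### 3.1. Passage through a corner

For $\varepsilon=0$, the level $H=0$ in the $(\xi,z)$ plane is a diagonal grid with corners $P=\pi(j,n)$, where $j\equiv n\pmod 2$. Call a corner even or odd according to the parity of $j$. The flow leaves even corners in the directions $\pm(1,1)$, and odd corners in the directions $\pm(1,-1)$. For general $B$, the value of $H$ at a corner is $H_P=\omega$ if it is even and $H_P=-\omega$ if it is odd.

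Define the offset of a particle relative to $P$ by
$$\eta_P=\frac{H-H_P}{C}-(z-z_P)\cos y+(\xi-\xi_P)\sin y .$$
By (2.2), the following identities are exact:
$$\dot\eta_P=H\,[(z-z_P)\sin y+(\xi-\xi_P)\cos y],\tag{3.1}$$
$$\eta_{P'}-\eta_P=\frac{H_P-H_{P'}}{C}+(z_{P'}-z_P)\cos y-(\xi_{P'}-\xi_P)\sin y. \tag{3.2}$$

Near $P$, choose Morse coordinates with $H-H_P=v_+v_-$. Then $\dot v_\pm=\pm\mu v_\pm+O(C)$, where the function $\mu$ lies in $[\frac12,2]$. Fix $\delta=1/20$, and then a small box $|v_\pm|\le r_1$ such that $|v_+v_--C\eta_P|<C\delta/2$ inside it.

Particles enter through the faces $|v_-|=r_1$ and leave through the faces $|v_+|=r_1$, always transversally. If $|H|\le K\varepsilon$, travel along an edge between two boxes takes bounded time and changes $y$ and $\eta_P$ by $O(\varepsilon)$.

**Lemma 6.** *Consider particles entering the box with $|H|\le K\varepsilon$ at time $0$. Let $\tau$ be the duration of the stay, and put $\tau_1=8\ln(1/C)$. Then $|H|\le K\varepsilon$ throughout the stay, and the following hold.*

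*(a) If $|\eta_P|\ge\delta$ on entry, then $\tau\le4\ln(1/(C|\eta_P|))$ and $\eta_P$ changes by $o(1)$. The particle turns right if $\eta_P>0$ and left if $\eta_P<0$.*

*(b) If $\tau\ge\tau_1$, then $\eta_P=o(1)$ on exit, and*
$$\dot y=\pm\big(\omega-\tfrac12C^2\cos2y\big)+O(C^2\varepsilon)\qquad\text{for }\tau_1/2\le t\le\tau-\tau_1/2, \tag{3.3}$$
*with the upper sign at even corners.*

*(c) Suppose that a path on an entry face has $\eta_P\ge\delta$ at one end and $\eta_P\le-\delta$ at the other. For either exit face, it contains a half-open subpath leaving through that face, along which $\tau$ is continuous, starts at $\tau_1$, stays at least $\tau_1$, and tends to infinity.*

*Proof.* During any time interval $[0,\tau]$ spent in the box,
$$|v_-|\le r_1e^{-t/2}+KC,\qquad|v_+|\le r_1e^{-(\tau-t)/2}+KC. \tag{3.4}$$
By (2.2), $H$ changes by at most $KC(1+C\tau)$. This gives $|H|\le K\varepsilon$ if $\tau\le1/C$. For longer stays the same bound follows by multiplying the two inequalities (3.4). By (3.1), $\eta_P$ changes by at most $K\varepsilon(1+C\tau)$, which is $o(1)$ for $\tau\le\tau_1$.

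(a) Suppose that the particle stayed for the time $4\ln(1/(C|\eta_P|))$. At the middle time, (3.4) would give $|v_\pm|\le KC|\eta_P|$. The definition of the offset would then give $C|\eta_P|\le K(C|\eta_P|)^2$. This is impossible, because $0<C|\eta_P|\le K\varepsilon$.

Throughout the passage, $H-H_P$ has the sign of $\eta_P$. The planar flow has larger values of $H$ on its right, which gives the turning rule.

(b) The velocities $p=\dot\xi$ and $q=\dot z$ satisfy
$$\dot p=q\cos z-CH\sin y,\qquad\dot q=Bp\cos\xi+CH\cos y .$$
In the box, $\cos z$ and $B\cos\xi$ are both close to $1$ or both close to $-1$. Integrating the contracting one of $p\pm q$ forward and the expanding one backward gives
$$|p|+|q|\le K\big(e^{-t/2}+e^{-(\tau-t)/2}+C\varepsilon\big).$$
In the time interval of (3.3), therefore,
$$\sin z=-C\cos y+O(C\varepsilon),\qquad B\sin\xi=-C\sin y+O(C\varepsilon).$$
Substitution in $H$ gives (3.3) and $\eta_P=O(C)$. The remaining time $\tau_1/2$ changes $\eta_P$ by $o(1)$.

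(c) By (a), the two ends leave through opposite faces in time less than $\tau_1$. Leaving through a given face is an open condition, and the exit time is continuous where it holds. Follow the path from the end that leaves through the chosen face, up to the first point that does not. That point never leaves the box, so $\tau\to\infty$ as it is approached. Start the subpath at the last preceding point with $\tau=\tau_1$. ∎

### 3.2. The case $\omega\ge C^2$

Let $\mathcal A$ consist of the paths on the face through which particles from $\pi(-1,1)$ enter the box at $(0,0)$, with $|y|\le1$, $|\eta_P|\le4$, and end values $\eta_P\ge\delta$ and $\eta_P\le-\delta$.

Apply Lemma 6(c) with exit direction $(1,1)$. By (3.3), $\dot y\ge\omega/3$ during the middle of the stay. Along the subpath, the exit value of $y$ starts below a bound independent of the path and tends to $+\infty$. For every large integer $m$, we can therefore select a subpath whose exit values sweep exactly $[2\pi m-\frac12,2\pi m+\frac12]$. Its exit times are bounded independently of the path, and its exit offsets are $o(1)$.

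By (3.2), the offset at the next corner $\pi(1,1)$ is
$$2\omega/C+\pi(\cos y-\sin y)+o(1)\ge\varepsilon/C .$$
By Lemma 6(a), the particles turn right there, while $y$ changes by $O(\varepsilon\ln(1/\varepsilon))=o(1)$.

They reach $\pi(2,0)$ with offset $-2\pi\sin y+o(1)$. This has opposite signs, and modulus close to $3$, at the two ends. So $\mathcal A$ is stretched with the displacements $(1,m,0)$ and $(1,m+1,0)$.

### 3.3. The case $0\le\omega\le C^2$

This case includes all the flows with stagnation points and small $\varepsilon$. For $\pi/3\le y\le2\pi/3$, equation (3.3) gives $\dot y\ge C^2/5$ at even corners and $\dot y\le-C^2/5$ at odd corners. The initial and final parts of a stay change $y$ by only $O(\varepsilon\tau_1)=o(1)$.

Lemma 6(c) therefore has the following consequence for paths entering at values of $y$ inside $(\pi/3,2\pi/3)$. At an even corner, a subpath can be chosen whose exit values sweep any fixed closed subinterval lying strictly above the entry values. At an odd corner, the same holds for subintervals strictly below them. In both cases the exit offsets are $o(1)$, the exit times are bounded for fixed $C$, and either exit direction may be chosen.

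Put $\chi=\cot y$. After a particle leaves $P$ with offset $o(1)$, formula (3.2) and Lemma 6(a) give its offset at a later corner $P+\pi(j,n)$ as
$$\pi\sin y\,(n\chi-j)+o(1).\tag{3.5}$$
This holds provided that the number of intervening corners is bounded and their offsets have modulus at least $\delta$. In that case $y$ changes by $o(1)$. We use two kinds of route, listed by the successive values of $(j,n)$.

*From an even corner to an odd corner.* Let $n=5$ or $7$, and $|\chi-1/n|\le1/100$. Leave in the direction $(1,1)$. By (3.5) the turns alternate between left and right, and the route is
$$(1,1),\ (0,2),\ (1,3),\ \dots,\ (0,n-1),\ (1,n).$$

*From an odd corner to an even corner.* Let $|\chi-1/3|\le1/100$. Leave in the direction $(-1,1)$. The route is
$$(-1,1),\ (0,2),\ (1,1),\ (2,2),\ (1,3).$$
Indeed, the offsets at the first four corners have the signs of $\chi+1$, $2\chi$, $\chi-1$ and $2\chi-2$. These give the turns right, right, left, left.

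On each route, all intermediate offsets have modulus greater than $\delta$. As $\chi$ sweeps the stated interval, the final offset passes from below $-\delta$ to above $\delta$, and its modulus stays below $1$.

Let $\mathcal A$ now consist of the paths that enter the box at $(0,0)$ in the direction $(-1,1)$, with $0<y<\pi$, $|\chi-1/3|\le1/50$, $|\eta_P|\le1$, and end values $\eta_P\ge\delta$ and $\eta_P\le-\delta$. Since $\chi$ decreases with $y$, every such path has a subpath that does the following:

1. It drifts upward in $y$ at the even corner until $\chi$ sweeps the interval around $1/n$.
2. It takes the first route to an odd corner.
3. It drifts downward there until $\chi$ sweeps the interval around $1/3$.
4. It takes the second route.

This subpath arrives at the corner $\pi(2,n+3)$ as a translate of a member of $\mathcal A$. The choices $n=5$ and $n=7$ give the independent displacements $(1,0,4)$ and $(1,0,5)$.

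### 3.4. Proof of the theorem

By §§3.2–3.3, there are $B_2<1$ and $c_3>0$ such that Lemma 1 applies for $B_2\le B\le1$ and $0<C\le c_3$.

By Proposition 5, $d\not\equiv0$ for $0<B\le B_1$ and $0<C\le c_2$. On the compact interval $[B_1,B_2]$, formula (2.4) and Proposition 3 give $c_4>0$ such that $d\not\equiv0$ for $0<C\le c_4$. In both of these ranges Lemma 2 applies, and hence so does Lemma 1.

Take $c_0=\min(c_2,c_3,c_4)$. ∎

## 4. Concluding remarks and discussions

Every ABC flow that has $ABC\neq0$ and is sufficiently close to an integrable one is chaotic, and contains particles whose long-time statistics are unstable. The threshold does not depend on the ratio of the two larger coefficients. The onset of ultra-chaos that Qin & Liao (2023) observed along the line $A=1$, $B=0.7$ thus occurs along the whole integrable boundary of parameter space. In the sense defined in §2, it persists for infinite time and for arbitrarily small disturbances.

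The mechanism changes along that boundary. For $B<A$ and sufficiently small $C$, it is the splitting of separatrices, which is of second order at one ratio. In the presence of stagnation points, it is the opposite drift along the two families of saddle lines, which closes the jumps into cycles.

The theorem has limitations. The constant $c_0$ is not computed, so nothing is claimed for the particular values $(1,0.7,0.43)$. The case $A=B=C$ is not covered, and the analytical construction of chaotic trajectories there, raised by Xin, Yu & Zlatoš (2016), is not settled here. The disturbances are specially chosen, and the theorem gives no lower bound on the volume occupied by ultra-chaotic particles. It therefore neither confirms nor refutes the empirical law $C^{0.4}$ proposed by Qin & Liao for that volume.
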